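\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Acl}{\mathcal{A}}
\newcommand{\Scl}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{W_X^{2,p}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Sobolev estimates for KFP operators]{A short proof of the global Sobolev estimates for Kolmogorov-Fokker-Planck operators with coefficients measurable in time and $VMO$ in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
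Let
\[
\LL u=\sum_{i,j=1}^{q}a_{ij}(x,t)\partial^2_{x_ix_j}u+\langle Bx,\nabla u\rangle-\partial_tu
\]
be a Kolmogorov-Fokker-Planck operator in $\R^{N+1}$ whose constant coefficient model is hypoelliptic and homogeneous, and whose coefficients are bounded, uniformly positive on $\R^q$, $VMO$ in $x$ and measurable in $t$. Biagi and Bramanti proved that, for $1<p<\infty$,
\[
\|u\|_{\W(S_T)}\le c\big\{\|\LL u\|_{L^p(S_T)}+\|u\|_{L^p(S_T)}\big\},
\]
where $S_T=\R^N\times(-\infty,T)$ and $T\le+\infty$, and that the Cauchy problem for $\LL$ is well posed. We give a short, self-contained proof of both results. The estimate comes from Plancherel's theorem, a Lipschitz bound for a Gaussian, and one level set lemma, which is used twice. No $L^p$ theorem on singular integrals and no maximal function is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem and its context}

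Let $N\ge q\ge1$. The subject of this note is the Kolmogorov-Fokker-Planck (KFP) operator
\begin{equation}\label{L}
\LL u=a(x,t):\partial^2u+Yu,\qquad Yu=\langle Bx,\nabla_x u\rangle-\partial_tu,\qquad (x,t)\in\R^{N+1}.
\end{equation}
Here $\partial^2u=(\partial^2_{x_ix_j}u)_{i,j=1}^q$ is the Hessian in the first $q$ variables and $a:b=\sum a_{ij}b_{ij}$. The structural hypotheses are as follows.

\begin{itemize}
\item[\textbf{(H1)}] The $q\times q$ matrix $a=(a_{ij})$ is measurable and symmetric, and $\nu I\le a\le\nu^{-1}I$ a.e.\ for some $\nu\in(0,1]$.
\item[\textbf{(H2)}] There is a splitting $\R^N=\R^{m_0}\times\dots\times\R^{m_k}$, with $q=m_0\ge\dots\ge m_k\ge1$, in which
\[
Bx=(0,B_1x^{(0)},\dots,B_kx^{(k-1)})\quad\text{for }x=(x^{(0)},\dots,x^{(k)}),
\]
and each $B_j:\R^{m_{j-1}}\to\R^{m_j}$ has rank $m_j$.
\end{itemize}
A third hypothesis, \textbf{(H3)} below, says that $a$ is $VMO$ with respect to $x$.

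The geometry of these operators was described by Lanconelli and Polidoro \cite{LP}. For coefficients which are $VMO$ in all the variables, local $L^p$ estimates are due to Bramanti, Cerutti and Manfredini \cite{BCM}, and weighted versions to Ghosh and Tewary \cite{GT}. Coefficients merely measurable in $t$ were allowed by Menozzi \cite{M} (uniformly continuous in $x$), by Chen and Zhang \cite{CZ} (independent of $x$), and by Dong and Yastrzhembskiy \cite{DY} ($VMO$ in $x$, for the kinetic drift). The global theory under \textbf{(H1)}--\textbf{(H3)} is due to Biagi and Bramanti \cite{BB}. Theirs is the only earlier proof we know of in this generality.

The proof in \cite{BB} starts from the model operator with coefficients $a_{ij}(t)$. It takes from \cite{BBS} sharp Gaussian bounds, mean value inequalities and cancellation properties of the fundamental solution, and applies a theorem on singular integrals in spaces of homogeneous type to a regularized kernel. It then follows Krylov's sharp function method \cite{K1}, using an oscillation theorem from \cite{BBV} and the Hardy-Littlewood and Fefferman-Stein inequalities. A covering with bounded overlap makes the estimate global. Solvability requires an additional space variable, hypoellipticity and a Liouville theorem. The proof in \cite{DY} avoids kernels, but it also uses the two maximal inequalities, together with estimates for fractional derivatives in the degenerate variables.

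We keep the model operator and replace the rest by three observations.

\begin{enumerate}
\item Only two estimates on the model operator are needed. One is an $L^2$ bound, which the Fourier transform reduces to a scalar ordinary differential equation. The other is that its kernel is Lipschitz at unit distance from the pole, for which crude bounds suffice.
\item Raising the exponent and perturbing the coefficients are special cases of one lemma (Lemma \ref{key}), which follows directly from Vitali's covering lemma. Applied to the adjoint of the model operator, it gives the model estimate in $L^r$ for $r<2$. Applied once more, it gives the estimate for $\LL$ in $L^p$ for $p>r$, on all strips at once.
\item It is enough to localize in time, because a thin time slab fills a small fraction of every large ball.
\end{enumerate}

The individual devices have well-known sources; our contribution is the way they are combined. Lemma \ref{key} is a variant of the level set method of Caffarelli and Peral \cite{CP} (see Shen \cite{S} for an abstract form). Its proof uses the stopping radii of Acerbi and Mingione \cite{AM}, which were applied to nondivergence elliptic equations by Yao \cite{Y}. Fourier proofs of $L^2$ bounds for Kolmogorov operators, and the use of duality for the model operator, are standard; see \cite{CZ,HMP,DY}. The formula for the fundamental solution is that of Bramanti and Polidoro \cite{BP}. Comparison with coefficients $a_{ij}(t)$ and localization in time come from Krylov's work on parabolic equations \cite{K1,K2}. The method of continuity and the reduction of the Cauchy problem to $\LL-\lambda$ are used as in \cite{BB}. No result from these papers is assumed below.

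\subsection{Structure of the paper}

Section \ref{sec:ass} fixes the notation and states the theorems. Section \ref{sec:model} proves the two estimates on the model operator. Section \ref{sec:var} contains the level set lemma and the proof of the Sobolev estimate. Section \ref{sec:ex} deals with existence and uniqueness.

\subsection{Assumptions and main results}\label{sec:ass}

We write $\xi=(x,t)$, $\eta=(y,s)$ and $E(t)=e^{-tB}$. Since $B$ is nilpotent, $E(t)$ is a polynomial in $t$ and $\det E(t)=1$. Put $q_i=2j+1$ if the coordinate $x_i$ belongs to the block $x^{(j)}$, and $Q=\sum_i q_i$. The group law, the dilations and the homogeneous norm are
\begin{gather*}
(y,s)\circ(x,t)=(x+E(t)y,\,t+s),\\
D(R)(x,t)=(D_0(R)x,R^2t),\qquad D_0(R)=\operatorname{diag}(R^{q_1},\dots,R^{q_N}),\\
\rho(x,t)=\sum_{i=1}^N|x_i|^{1/q_i}+|t|^{1/2}.
\end{gather*}
Left and right translations preserve Lebesgue measure. By \textbf{(H2)},
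\begin{equation}\label{DE}
D_0(R)E(t)=E(R^2t)D_0(R),
\end{equation}
so the dilations are automorphisms. The fields $\partial_{x_1},\dots,\partial_{x_q}$ and $Y$ are left invariant, and homogeneous of degree $1$ and $2$ respectively.

A \emph{ball} is a set $\BB=\BB_R(\xi)=\xi\circ\{\rho<R\}$, and $\theta\BB=\BB_{\theta R}(\xi)$. For $T\in(-\infty,+\infty]$ let $S_T=\R^N\times(-\infty,T)$. Translating the center to the origin, we see that $|\BB_R(\xi)|=|\BB_1(0)|R^{Q+2}$ and that, for every interval $J$,
\begin{equation}\label{balls}
\begin{aligned}
|\BB_R(\xi)\cap S_T|&\ge\tfrac12|\BB_R(\xi)|\quad\text{if }\xi\in S_T,\\
|\BB_R(\xi)\cap(\R^N\times J)|&\le2^NR^Q|J|.
\end{aligned}
\end{equation}
Fix $\kappa\geq1$ such that the bounded set $\BB_1(0)\circ\BB_2(0)^{-1}\circ\BB_2(0)$ lies in $\BB_\kappa(0)$. Then a ball which meets $\BB$ and has at most twice its radius is contained in $\kappa\BB$. Hence the usual greedy selection gives \emph{Vitali's covering lemma}: every family of balls with bounded radii has a countable disjoint subfamily $\{\BB^n\}$ such that the balls $\kappa\BB^n$ cover the union of the family.

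Following \cite{BB}, set
\[
a_{\BB}(t)=\fint_{\BB}a(y,t)\,dy\,ds,\qquad
a^\sharp(R)=\max_{i,j}\,\sup_{\BB}\fint_{\BB}\big|a_{ij}(x,t)-(a_{\BB})_{ij}(t)\big|\,dx\,dt,
\]
where $\fint$ denotes the average and the supremum is over the balls of radius at most $R$. The last hypothesis is
\begin{itemize}
\item[\textbf{(H3)}] $a^\sharp(R)\to0$ as $R\to0^+$.
\end{itemize}

For an open set $\Omega\subseteq\R^{N+1}$, the Banach space $\W(\Omega)$ is defined, with weak derivatives, by the norm
\[
\|u\|_{L^p(\Omega)}+\sum_{i=1}^q\|\partial_{x_i}u\|_{L^p(\Omega)}+\sum_{i,j=1}^q\|\partial^2_{x_ix_j}u\|_{L^p(\Omega)}+\|Yu\|_{L^p(\Omega)}.
\]

The case $T=+\infty$ of the next theorem is the main theorem of \cite{BB}, and the case $T<+\infty$ is the extension to strips given there.

\begin{theorem}[Global Sobolev estimates]\label{main}
Assume \emph{\textbf{(H1)}--\textbf{(H3)}} and let $1<p<\infty$. There is a constant $c$, depending only on $p,B,\nu$ and $a^\sharp$, such that
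\begin{equation}\label{mainest}
\|u\|_{\W(S_T)}\le c\big\{\|\LL u\|_{L^p(S_T)}+\|u\|_{L^p(S_T)}\big\}
\end{equation}
for all $T\in(-\infty,+\infty]$ and all $u\in\W(S_T)$.
\end{theorem}

For $0<T<\infty$ let $\Omega_T=\R^N\times(0,T)$. We denote by $\mathring W_X^{2,p}(\Omega_T)$ the space of functions on $\Omega_T$ whose extension by zero belongs to $\W(S_T)$. The space $\W(\R^N)$ consists of the functions of $x$ alone which belong to $\W(\Omega_1)$, with that norm.

\begin{theorem}[Well-posedness of the Cauchy problem]\label{cauchy}
Under the same hypotheses, let $0<T<\infty$, $f\in L^p(\Omega_T)$ and $g\in\W(\R^N)$. There is exactly one $u\in\W(\Omega_T)$ with $\LL u=f$ a.e.\ and $u-g\in\mathring W_X^{2,p}(\Omega_T)$. It satisfies
\[
\|u\|_{\W(\Omega_T)}\le c\big\{\|f\|_{L^p(\Omega_T)}+\|g\|_{\W(\R^N)}\big\},
\]
with $c$ depending only on $p,T,B,\nu$ and $a^\sharp$.
\end{theorem}

Below, $\|\cdot\|_p$ is the norm of $L^p(\R^{N+1})$, and $L^\infty_c$ is the space of bounded measurable functions with compact support in $\R^{N+1}$. Matrices carry the norm $|a|=(a:a)^{1/2}$. The value of $c$ may change from line to line.

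\section{Operators with measurable coefficients $a_{ij}(t)$}\label{sec:model}

Let $\Acl$ be the set of measurable symmetric $q\times q$ matrices $A=A(t)$ with $\nu I\le A\le\nu^{-1}I$, and let
\[
\LL_Au=A(t):\partial^2u+Yu.
\]
In this section constants depend only on $\nu$ and $B$. The two estimates we need are recorded in a definition.

\begin{definition}
Let $1<r<\infty$ and $M\ge1$. A linear operator $\TT$, from $L^\infty_c$ to scalar or matrix valued functions, belongs to $\Scl(r,M)$ if:
\begin{itemize}
\item[(a)] $\|\TT h\|_r\le M\|h\|_r$ for every $h\in L^\infty_c$;
\item[(b)] whenever $\BB$ is a ball and $h\in L^\infty_c$ vanishes in $2\BB$, there is a constant $b$ (a scalar or a matrix) such that
\[
|\TT h-b|\le M\sup_{\theta\ge1}\fint_{\theta\BB}|h|\qquad\text{a.e.\ in }\BB.
\]
\end{itemize}
\end{definition}

The rest of the section proves the following.

\begin{theorem}\label{model}
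There is $M=M(\nu,B)$ with this property. For every $A\in\Acl$ there is an operator $\TT_A=(\TT_A^{ij})_{i,j=1}^q$ in $\Scl(2,M)$ such that
\begin{equation}\label{repr}
\partial^2u=-\TT_A(\one_{S_T}\LL_Au)\qquad\text{a.e.\ in }S_T
\end{equation}
for all $u\in C_0^\infty(\R^{N+1})$ and $T\le+\infty$. The $L^2$ adjoints $(\TT_A^{ij})^*$ also belong to $\Scl(2,M)$.
\end{theorem}

\subsection{Fundamental solution and representation formula for $\LL_A$}

Let $\Pi\zeta=\zeta^{(0)}$ be the projection of $\R^N$ onto $\R^q$. For $\tau=t-s>0$ put
\[
C(t,s)=C_A(t,s)=\int_s^tE(t-\sigma)\,\Pi^TA(\sigma)\Pi\,E(t-\sigma)^T\,d\sigma .
\]
By \textbf{(H2)},
\[
\Pi E(\sigma)^T\zeta=\sum_{j=0}^k\frac{(-\sigma)^j}{j!}B_1^T\cdots B_j^T\zeta^{(j)},
\]
and each $B_1^T\cdots B_j^T$ is injective. On polynomials of degree at most $k$, the $L^2(0,1)$ norm is equivalent to the Euclidean norm of the coefficients. Rescaling $(0,1)$ to $(0,\tau)$, we obtain the two-sided bounds
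\begin{equation}\label{cov}
\langle C(t,s)\zeta,\zeta\rangle\asymp\int_0^\tau|\Pi E(\sigma)^T\zeta|^2d\sigma\asymp\sum_{j=0}^k\tau^{2j+1}|\zeta^{(j)}|^2 .
\end{equation}

For a positive definite $N\times N$ matrix $C$ let
\[
\gamma_C(z)=(4\pi)^{-N/2}(\det C)^{-1/2}e^{-\langle C^{-1}z,z\rangle/4}.
\]
This is the probability density with Fourier transform $e^{-\langle C\zeta,\zeta\rangle}$. Define
\[
\Gamma_A(\xi,\eta)=\gamma_{C(t,s)}\big(x-E(t-s)y\big)\ \text{ if }t>s,\qquad\Gamma_A(\xi,\eta)=0\ \text{ if }t\le s,
\]
and, for $h\in L^\infty_c$,
\[
G_Ah(\xi)=\int\Gamma_A(\xi,\eta)h(\eta)\,d\eta,\qquad\TT_Ah=\partial^2G_Ah,
\]
where the derivatives are taken in the sense of distributions.

We compute with the Fourier transform in $x$ along the flow of $Y$. For $\omega\in\R^N$ let $\zeta(t)=E(-t)^T\omega$ and
\begin{gather*}
\widetilde u(\omega,t)=\int_{\R^N}e^{-i\langle\omega,x\rangle}u(E(t)x,t)\,dx=\widehat u(\zeta(t),t),\\
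\mu(t)=\langle A(t)\Pi\zeta(t),\Pi\zeta(t)\rangle .
\end{gather*}
The map $u\mapsto\widetilde u$ is a multiple of an $L^2$ isometry. It turns $Y$ into $-\partial_t$ and $\partial_{x_j}$ into multiplication by $i\zeta_j(t)$. Also
\begin{equation}\label{Cmu}
\langle C(t,s)\zeta(t),\zeta(t)\rangle=\int_s^t\mu .
\end{equation}
Therefore
\begin{equation}\label{ode}
\widetilde{\LL_Au}=-(\partial_t+\mu)\widetilde u,\qquad
\widetilde{G_Ah}(\omega,t)=\int_{-\infty}^te^{-\int_s^t\mu}\,\widetilde h(\omega,s)\,ds .
\end{equation}
The first identity holds whenever $t\mapsto u(\cdot,t)$ is a $C^1$ curve in the Schwartz class. The second is Duhamel's formula for $\partial_t+\mu$. Hence
\begin{equation}\label{inverse}
G_A\LL_Au=-u,\qquad\LL_IG_Iu=-u\qquad\text{for }u\in C_0^\infty(\R^{N+1}).
\end{equation}
The values of $G_Ah$ in $S_T$ depend only on those of $h$ in $S_T$, so \eqref{repr} follows.

\subsection{$L^2$ and oscillation estimates for $\LL_A$}

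\begin{lemma}\label{L2}
$\|\TT_Ah\|_2\le c\|h\|_2$ for every $h\in L^\infty_c$.
\end{lemma}

\begin{proof}
Fix $\omega$. Since $|\Pi\zeta(t)|^2\le\nu^{-1}\mu(t)$, \eqref{ode} gives
\[
|\widetilde{\TT_Ah}(\omega,t)|\le\nu^{-1}\int_{-\infty}^t\mu(t)e^{-\int_s^t\mu}\,|\widetilde h(\omega,s)|\,ds .
\]
By \eqref{Cmu} and the term $j=0$ in \eqref{cov}, we have $\int_s^t\mu\ge c^{-1}(t-s)\mu(t)$. Thus
\[
\int_{-\infty}^t\mu(t)e^{-\int_s^t\mu}\,ds\le c,\qquad\int_s^{\infty}\mu(t)e^{-\int_s^t\mu}\,dt\le1,
\]
the second integrand being an exact derivative. The Cauchy-Schwarz inequality and Fubini's theorem (Schur's test) give $\int|\widetilde{\TT_Ah}|^2dt\le c\int|\widetilde h|^2dt$. Now integrate in $\omega$.
\end{proof}

\begin{lemma}\label{kernel}
The function $\Gamma_A$ and its $x$-derivatives are continuous off the diagonal. Let $K_A=\partial_x^2\Gamma_A$, and let $K(\xi,\eta)$ denote either $K_A(\xi,\eta)$ or $K_A(\eta,\xi)$. If $\rho(\eta)\ge2\rho(\xi)>0$, then for every $\xi_0$
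\begin{equation}\label{lip}
|K(\xi_0\circ\xi,\xi_0\circ\eta)-K(\xi_0,\xi_0\circ\eta)|\le c\,\frac{\rho(\xi)}{\rho(\eta)^{Q+3}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\xi,\eta)$ range in a compact set disjoint from the diagonal. Then
\[
(z,\tau)=\eta^{-1}\circ\xi=(x-E(t-s)y,\,t-s)
\]
is bounded and stays away from $0$. For $\tau>0$, \eqref{cov} gives
\[
c^{-1}\tau^{2k+1}I\le C(t,s)\le c\tau I,
\]
with $c$ depending also on the compact set. Any derivative of $\gamma_C(z)$ with respect to $(z,C)$ equals $\gamma_C(z)$ times a polynomial in $z$ and $C^{-1}$. At $C=C(t,s)$ it is therefore at most $c\tau^{-n}e^{-|z|^2/(c\tau)}$ in modulus, for some $n$. This is bounded on our set and tends to $0$ uniformly as $\tau\to0^+$. Moreover $z$ and $C(t,s)$ are locally Lipschitz functions of $(\xi,\eta)$, uniformly in $A$. So $\Gamma_A$ and its $x$-derivatives are locally Lipschitz off the diagonal, uniformly in $A\in\Acl$.

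If $\xi_0=0$ and $\rho(\eta)=1$, this proves \eqref{lip}: the segment from $0$ to $\xi$ lies in $\{\rho\le1/2\}$ and has length $|\xi|\le\rho(\xi)$.

The general case follows by scaling. Let $\xi_0=(x_0,t_0)$ and $A'(t)=A(t_0+R^2t)$, so that $A'\in\Acl$. By \eqref{DE}, applying the map $\xi\mapsto\xi_0\circ D(R)\xi$ to both points replaces $z$ by $D_0(R)z$ and $C_A(t,s)$ by $D_0(R)C_{A'}(t,s)D_0(R)$. Hence
\[
K_A(\xi_0\circ D(R)\xi,\,\xi_0\circ D(R)\eta)=R^{-Q-2}K_{A'}(\xi,\eta),
\]
which reduces \eqref{lip} to the case already treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
We have proved \eqref{repr}. Let $\TT$ be $\TT_A^{ij}$ or its adjoint. Lemma \ref{L2} gives (a). For a.e.\ $\xi$ outside the support of $h$ we have $\TT h(\xi)=\int K^{ij}(\xi,\eta)h(\eta)\,d\eta$, with the corresponding kernel $K$ of Lemma \ref{kernel}. This follows for $\TT_A^{ij}$ by differentiating under the integral, and then for the adjoint by Fubini's theorem.

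Let $\BB=\BB_R(\xi_0)$, let $h$ vanish in $2\BB$, and put $b=\int K^{ij}(\xi_0,\eta)h(\eta)\,d\eta$. By \eqref{lip}, a.e.\ in $\BB$,
\[
|\TT h-b|\le c\int_{\rho(\eta)\ge2R}\frac{R\,|h(\xi_0\circ\eta)|}{\rho(\eta)^{Q+3}}\,d\eta\le c\sum_{n\ge2}2^{-n}\fint_{2^n\BB}|h| .
\]
This gives (b).
\end{proof}

\section{Operators with coefficients depending on $(x,t)$}\label{sec:var}

\subsection{A level set estimate}

In the next lemma one should think of $g=\partial^2u$, $f=\LL u$ and $w=|a-A|$, where the matrix $A(t)$ is chosen anew for each ball.

\begin{lemma}\label{key}
Let $1<r<p<\infty$ and $M\ge1$. There are $\varepsilon,c>0$, depending only on $r,p,M$ and $B$, with the following property. Let $T\le+\infty$ and $f,g\in L^p(\R^{N+1})$, with $g$ continuous in $S_T$ and zero outside $S_T$. Suppose that for every ball $\BB$ there are $\TT\in\Scl(r,M)$, $h\in L^\infty_c$ and a measurable function $w$ with $0\le w\le M$ such that
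\begin{equation}\label{hyp}
g=\TT h\ \text{ a.e.\ in }S_T,\qquad|h|\le|f|+w|g|\ \text{ a.e.},\qquad\fint_{2\BB}w\le\varepsilon .
\end{equation}
Then $\|g\|_p\le c\|f\|_p$.
\end{lemma}

\begin{proof}
Let $\ell=(r+p)/2$ and define $\beta>1$ by $1/r=1/\ell+1/\beta$. For a number $\delta\in(0,1)$, to be chosen at the end, put
\[
F=|g|+|f|/\delta,\qquad\varepsilon=\delta^\beta M^{1-\beta}.
\]
Then \eqref{hyp} implies
\begin{equation}\label{small}
|h|\le(\delta+w)F,\qquad\Big(\fint_{2\BB}(\delta+w)^\beta\Big)^{1/\beta}\le2\delta .
\end{equation}
Fix $\lambda>0$. The constants below do not depend on $\delta$ or $\lambda$.

\smallskip
\emph{Step I: covering the level set.} Suppose $|g(\xi)|>\lambda$, so that $\xi\in S_T$. The average of $F^\ell$ over $\BB_R(\xi)$ is continuous in $R$. It exceeds $\lambda^\ell$ for small $R$, and it tends to $0$ as $R\to\infty$, uniformly in $\xi$, because $F\in L^p$. Take the largest $R$ for which it equals $\lambda^\ell$. Vitali's lemma, applied to these balls, gives disjoint balls $\BB^n$ centered in $S_T$ such that the $\kappa\BB^n$ cover $\{|g|>\lambda\}$ and
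\begin{equation}\label{stop}
\fint_{\BB^n}F^\ell=\lambda^\ell,\qquad\fint_{\theta\BB^n}F^\ell\le\lambda^\ell\quad\text{for all }\theta\ge1 .
\end{equation}
The set $\{F\le\lambda/2\}$ contributes at most $\lambda^\ell/2$ to the first average. Hence
\begin{equation}\label{sum}
\sum_n|\BB^n|\le\frac2{\lambda^\ell}\int_{\{F>\lambda/2\}}F^\ell .
\end{equation}

\emph{Step II: the estimate on one ball.} Let $\BB=\kappa\BB^n$ and take $\TT,h,w$ as in \eqref{hyp}. Write $\TT h=g_1+g_2$ with $g_1=\TT(h\one_{2\BB})$. By (a), H\"older's inequality, \eqref{small} and \eqref{stop},
\begin{equation}\label{near}
\fint_{\BB}|g_1|\le c\Big(\fint_{2\BB}|h|^r\Big)^{1/r}\le c\,\delta\lambda .
\end{equation}
Since $|h|\le(1+M)F$, (b) and \eqref{stop} give a constant $b$ with $|g_2-b|\le c\lambda$ a.e.\ in $\BB$. Thus $|b|\le|g|+|g_1|+c\lambda$ a.e.\ in $\BB\cap S_T$. By \eqref{balls} this set is at least half of $\BB$, so averaging over it gives $|b|\le c\lambda$. It follows that $|g|\le|g_1|+c_0\lambda$ a.e.\ in $\BB$, for a constant $c_0$. By \eqref{near} and Chebyshev's inequality,
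\[
\big|\BB\cap\{|g|>(c_0+1)\lambda\}\big|\le c\,\delta\,|\BB| .
\]

\emph{Step III: integration in $\lambda$.} Summing over $n$ and using \eqref{sum}, we get
\[
\big|\{|g|>(c_0+1)\lambda\}\big|\le\frac{c\,\delta}{\lambda^\ell}\int_{\{F>\lambda/2\}}F^\ell .
\]
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. Since $p>\ell$, the result is $\|g\|_p^p\le c\delta\|F\|_p^p$, and so
\[
\|g\|_p\le c\,\delta^{1/p}\big(\|g\|_p+\|f\|_p/\delta\big).
\]
Choose $\delta$ with $c\delta^{1/p}\le1/2$.
\end{proof}

\subsection{$L^p$ estimates}

The first application of Lemma \ref{key} has $w=0$.

\begin{proposition}\label{Lr}
For $1<r<2$ there is $M_r=M_r(\nu,B)$ such that $\TT_A\in\Scl(r,M_r)$ for every $A\in\Acl$.
\end{proposition}

\begin{proof}
Let $f\in C_0^\infty(\R^{N+1})$ and $g=(\TT_A^{ij})^*f\in L^2$. By the definition of $\TT_A$,
\begin{align*}
g(\eta)&=\int\Gamma_A(\xi,\eta)\,\partial^2_{x_ix_j}f(\xi)\,d\xi\\
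&=\int_s^\infty\!\!\int_{\R^N}\gamma_I(z)\,(\partial^2_{x_ix_j}f)\big(E(t-s)y+C(t,s)^{1/2}z,\,t\big)\,dz\,dt .
\end{align*}
So $g$ is bounded and continuous. In particular $g\in L^{r'}$, where $r'=r/(r-1)>2$. By Theorem \ref{model} we may apply Lemma \ref{key} with the exponents $2<r'$, taking $T=+\infty$, $\TT=(\TT_A^{ij})^*$, $h=f$ and $w=0$. This gives $\|g\|_{r'}\le c\|f\|_{r'}$. By duality $\TT_A$ satisfies (a) with exponent $r$. Condition (b) does not involve $r$.
\end{proof}

The second application proves the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r$ with $1<r<\min\{2,p\}$ and put $M=\max\{M_r,2\sqrt q/\nu\}$. Let $\varepsilon$ be the number given by Lemma \ref{key}. By \textbf{(H3)} there is $R_0>0$ with $q^2a^\sharp(R_0)\le\varepsilon$. Each $a_{\BB}$ belongs to $\Acl$, so
\begin{equation}\label{osc}
\text{every ball $\BB$ of radius $\le R_0$ has some $A\in\Acl$ with }\fint_{\BB}|a-A|\le\varepsilon .
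\end{equation}

\emph{Step I: functions supported in a thin slab.} Let $u\in C_0^\infty(\R^{N+1})$ be supported in $\Sigma=\R^N\times J$, where $J$ is an interval of length $d$. Put
\[
g=\one_{S_T}\partial^2u,\qquad f=\one_{S_T}\LL u .
\]
Given a ball $\BB$, choose $A$ by applying \eqref{osc} to $2\BB$ if the radius of $2\BB$ is at most $R_0$, and take $A=I$ otherwise. Set
\[
\TT=\TT_A,\qquad h=-\one_{S_T}\LL_Au=-f+(a-A):g,\qquad w=|a-A|\one_\Sigma .
\]
Then $0\le w\le M$ and $|h|\le|f|+w|g|$, and $g=\TT h$ in $S_T$ by \eqref{repr}. The average of $w$ over $2\BB$ is at most $\varepsilon$ in the first case. In the second case it is at most $cd/R_0^2$, by \eqref{balls}. Fix $d$ so that $cd/R_0^2\le\varepsilon$. Then \eqref{hyp} holds for every ball, and Lemma \ref{key} gives
\begin{equation}\label{slab}
\|\partial^2u\|_{L^p(S_T)}\le c\|\LL u\|_{L^p(S_T)} .
\end{equation}

\emph{Step II: arbitrary test functions.} Let $u\in C_0^\infty(\R^{N+1})$, and fix $\chi\in C_0^\infty(0,d)$ with $\int|\chi|^p=1$. For $\tau\in\R$,
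\[
\LL\big(\chi(t-\tau)u\big)=\chi(t-\tau)\LL u-\chi'(t-\tau)u .
\]
Apply \eqref{slab} to $\chi(t-\tau)u$, raise to the power $p$ and integrate in $\tau$. This gives
\[
\|\partial^2u\|_{L^p(S_T)}\le c\big\{\|\LL u\|_{L^p(S_T)}+\|u\|_{L^p(S_T)}\big\}.
\]
The other terms of \eqref{mainest} are controlled by $Yu=\LL u-a:\partial^2u$ and by Taylor's formula
\[
\partial_{x_i}u(x,t)=u(x+e_i,t)-u(x,t)-\int_0^1(1-\sigma)\,\partial^2_{x_ix_i}u(x+\sigma e_i,t)\,d\sigma .
\]

\emph{Step III: density.} It remains to see that restrictions of test functions are dense in $\W(S_T)$. Let $u\in\W(S_T)$, and let $\psi\in C_0^\infty(\R^{N+1})$ equal $1$ near $0$. By the homogeneity of the vector fields, $\psi(D(1/R)\,\cdot)\,u\to u$ in $\W(S_T)$ as $R\to\infty$. So we may assume that $u$ has bounded support. Extend $u$ by zero and put
\[
u_n(\xi)=\int\phi_n(\eta)\,u(\eta\circ\xi)\,d\eta=\int\phi_n(\eta\circ\xi^{-1})\,u(\eta)\,d\eta,
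\]
where $\phi_n\ge0$ is smooth, has integral $1$, and is supported in $\{|\eta|<1/n,\ s<0\}$. Then $u_n\in C_0^\infty(\R^{N+1})$. Left translations by points with $s<0$ map $S_T$ into itself and commute with $\partial_{x_1},\dots,\partial_{x_q},Y$. Since translations are strongly continuous in $L^p$, we get $u_n\to u$ in $\W(S_T)$.
\end{proof}

\begin{remark}\label{rem}
Hypothesis \textbf{(H3)} entered only through \eqref{osc}, for a single $\varepsilon=\varepsilon(p,\nu,B)$, and the constant in \eqref{mainest} depends on $a^\sharp$ only through $R_0$. Thus small mean oscillation is enough, as it is in \cite{DY} for the kinetic drift.
\end{remark}

\section{Existence results}\label{sec:ex}

\subsection{Solvability of $\LL u-\lambda u=f$}

\begin{theorem}\label{resolvent}
Under the hypotheses of Theorem \ref{main} there are $c,\lambda_0>0$, depending only on $p,B,\nu$ and $a^\sharp$, such that for $\lambda\ge\lambda_0$ and $T\le+\infty$ the operator $\LL-\lambda:\W(S_T)\to L^p(S_T)$ is bijective and
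\begin{equation}\label{lambda}
\|u\|_{\W(S_T)}+\lambda\|u\|_{L^p(S_T)}\le c\|\LL u-\lambda u\|_{L^p(S_T)} .
\end{equation}
\end{theorem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^p(S_T)$.

\emph{Step I: the estimate.} By density we may take $u\in C_0^\infty(\R^{N+1})$. Let $\lambda>0$ and $f=\LL u-\lambda u$, so that $\LL(e^{\lambda t}u)=e^{\lambda t}f$. For every $\tau\in\R$, Theorem \ref{main} gives
\[
\int_{S_T\cap S_\tau}e^{p\lambda t}|\partial^2u|^p\le c\int_{S_T\cap S_\tau}e^{p\lambda t}\big(|f|^p+|u|^p\big).
\]
Multiply by $p\lambda e^{-p\lambda\tau}$ and integrate in $\tau$. The weights cancel, leaving $\|\partial^2u\|\le c(\|f\|+\|u\|)$ with $c$ independent of $\lambda$. Since $\operatorname{tr}B=0$,
\[
\int_{S_T}|u|^{p-2}u\,Yu=\frac1p\int_{S_T}Y|u|^p\le0 .
\]
Testing $\lambda u-Yu$ against $|u|^{p-2}u$ therefore gives
\[
\lambda\|u\|\le\|\lambda u-Yu\|=\|a:\partial^2u-f\|\le c_1(\|f\|+\|u\|).
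\]
For $\lambda\ge\lambda_0:=2c_1$ we obtain $\lambda\|u\|\le2c_1\|f\|$. Now \eqref{lambda} follows from \eqref{mainest}.

\emph{Step II: surjectivity.} First let $a=I$. By \eqref{lambda} the range is closed, so it is enough to solve the equation for $f\in C_0^\infty(\R^{N+1})$. Let $h=e^{\lambda t}f$. By \eqref{inverse}, $u=-e^{-\lambda t}G_Ih$ satisfies $\LL_Iu-\lambda u=f$. Moreover
\[
G_Ih(\cdot,t)=\int_{-\infty}^t\gamma_{C(t,s)}*\big[h(E(s-t)\,\cdot\,,s)\big]\,ds .
\]
By Young's inequality, the $L^p(\R^N)$ norms of this function and of its $x$-derivatives grow at most polynomially in $t$, and they vanish for $t$ near $-\infty$. So $u$ and its $x$-derivatives are in $L^p(\R^{N+1})$. By the equation, so is $Yu$.

For general $a$, the matrices $\theta a+(1-\theta)I$, $0\le\theta\le1$, satisfy \textbf{(H1)} and \eqref{osc} with the same $\nu$ and $R_0$. By Remark \ref{rem}, \eqref{lambda} holds for them uniformly in $\theta$. The method of continuity carries surjectivity from $\theta=0$ to $\theta=1$.
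\end{proof}

\subsection{The Cauchy problem for $\LL$}

\begin{proof}[Proof of Theorem \ref{cauchy}]
By \eqref{lambda} on $S_0$, a function $v\in\W(S_T)$ vanishes for $t<0$ if and only if $\LL v-\lambda_0v$ does. So Theorem \ref{resolvent} shows that $\LL-\lambda_0$ is an isomorphism of $\mathring W_X^{2,p}(\Omega_T)$ onto $L^p(\Omega_T)$. Since $T<\infty$, multiplication by $e^{\lambda_0t}$ is an automorphism of both spaces, and $\LL(e^{\lambda_0t}v)=e^{\lambda_0t}(\LL v-\lambda_0v)$. Hence $\LL$ is also an isomorphism between them, and the norm of $\LL^{-1}$ is bounded in terms of $p,T,B,\nu$ and $a^\sharp$. The unique solution is $u=g+\LL^{-1}(f-\LL g)$, and this formula gives the stated bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi, G. Mingione, \emph{Gradient estimates for a class of parabolic systems}, Duke Math. J. 136 (2007), 285--320.

\bibitem{BB} S. Biagi, M. Bramanti, \emph{Global Sobolev theory for Kolmogorov-Fokker-Planck operators with coefficients measurable in time and $VMO$ in space}, arXiv:2405.09358.

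\bibitem{BBS} S. Biagi, M. Bramanti, \emph{Schauder estimates for Kolmogorov-Fokker-Planck operators with coefficients measurable in time and H\"older continuous in space}, arXiv:2205.10270.

\bibitem{BBV} S. Biagi, M. Bramanti, \emph{Global Sobolev regularity for nonvariational operators built with homogeneous H\"ormander vector fields}, arXiv:2312.15367.

\bibitem{BCM} M. Bramanti, M. C. Cerutti, M. Manfredini, \emph{$L^p$ estimates for some ultraparabolic operators with discontinuous coefficients}, J. Math. Anal. Appl. 200 (1996), 332--354.

\bibitem{BP} M. Bramanti, S. Polidoro, \emph{Fundamental solutions for Kolmogorov-Fokker-Planck operators with time-depending measurable coefficients}, Math. Eng. 2 (2020), 734--771.

\bibitem{CP} L. A. Caffarelli, I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{CZ} Z.-Q. Chen, X. Zhang, \emph{Propagation of regularity in $L^p$-spaces for Kolmogorov type hypoelliptic operators}, arXiv:1706.02181.

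\bibitem{DY} H. Dong, T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov-Fokker-Planck equations in nondivergence form}, arXiv:2107.08568.

\bibitem{GT} A. Ghosh, V. Tewary, \emph{Pointwise and weighted Hessian estimates for Kolmogorov-Fokker-Planck type operators}, arXiv:2205.15069.

\bibitem{HMP} L. Huang, S. Menozzi, E. Priola, \emph{$L^p$ estimates for degenerate non-local Kolmogorov operators}, arXiv:1607.08718.

\bibitem{K1} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations 32 (2007), 453--475.

\bibitem{K2} N. V. Krylov, \emph{Parabolic equations with VMO coefficients in spaces with mixed norms}, arXiv:math/0610955.

\bibitem{LP} E. Lanconelli, S. Polidoro, \emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994), 29--63.

\bibitem{M} S. Menozzi, \emph{Martingale problems for some degenerate Kolmogorov equations}, arXiv:1404.0461.

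\bibitem{S} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier (Grenoble) 55 (2005), 173--197.

\bibitem{Y} F. Yao, \emph{Second-order elliptic equations of nondivergence form with small BMO coefficients in $\R^n$}, Potential Anal. 36 (2012).

\end{thebibliography}

\end{document}
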